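\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ld}{\operatorname{Ldim}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Vapnik--Chervonenkis Theory for Strongly Mixing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question of whether the distribution-free theory of Vapnik and Chervonenkis extends from absolutely regular to $\alpha$-mixing samples. It does not. Even under exponential mixing, the empirical measure can converge arbitrarily slowly on a class of VC dimension at most $2$, and there is a class of VC dimension at most $4$ which no algorithm can learn. In contrast, we show that every class of Littlestone dimension $d$ satisfies a uniform law of large numbers with error $K^d/\sqrt n$, as well as a uniform central limit theorem, as soon as $\alpha(k)=O(k^{-a})$ for some $a>1$. The error bound needs neither stationarity nor a bracketing condition, and its exponential dependence on $d$ is necessary. The proof replaces coupling by a covariance inequality in Hilbert space.
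\end{abstract}

\paragraph*{MSC2020 subject classification}
60F17, 60G10, 62G20, 68Q32

\section{Introduction}
In \cite{vc}, Vapnik and Chervonenkis proved that the empirical measure $P_n$ of an iid sample from $P$ converges uniformly on any class of sets $\F$ of finite VC dimension $v$. In its sharp form (cf.\ \cite{vw}), their result states that
$$
\E\|P_n-P\|_\F\le c\sqrt{v/n},\qquad\text{where }\|P_n-P\|_\F:=\sup_{f\in\F}|P_nf-Pf|.
$$
Here and below, sets are identified with their indicator functions. The bound does not depend on $P$, and for this reason every such class is learnable from iid data \cite{behw}.

This theory has been carried over to absolutely regular ($\beta$-mixing) samples. Nobel and Dembo \cite{nd} showed that uniform laws of large numbers pass from iid sequences to absolutely regular ones. Rates were given by Yu \cite{yu} and by Karandikar and Vidyasagar \cite{kv}, and uniform central limit theorems for VC classes by Arcones and Yu \cite{ay} and by Rio \cite{rio98}. These proofs couple the sample with independent blocks, which is in general impossible under $\alpha$-mixing \cite{dehling}.

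The results available for $\alpha$-mixing data rely instead on bracketing numbers \cite{ap,hariz,mohr,ss} or on the geometry of special classes, such as orthants \cite{rio,buecher}. But the VC dimension does not control bracketing numbers. The lines of a projective plane of order $q$ have VC dimension $2$, while the number of $L^1$-brackets of size $1/4$ needed to cover them grows at least linearly in $q$. Adams and Nobel \cite{an} proved that $\|P_n-P\|_\F\to0$ almost surely for every countable VC class and every stationary ergodic process, without a rate. For finite Markov chains, the sample size bound of Gamarnik \cite{gamarnik} involves the number of states in addition to the spectral gap. To our knowledge, it has remained open whether the VC dimension and the $\alpha$-mixing rate alone yield any bound at all. We refer to \cite{vid} for the role of the different mixing conditions in learning theory.

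In Section \ref{sec:pos}, we show that a distribution-free theory does exist if the VC dimension is replaced by the Littlestone dimension $d$. Theorem \ref{thm:main} gives the bound $K^d/\sqrt n$ and a uniform central limit theorem under a mixing condition which does not depend on the class. Corollary \ref{cor:any} covers arbitrary mixing rates, and Theorem \ref{thm:exp} shows that the constant has to be exponential in $d$. These results apply, for example, to the lines of any projective plane and to zero sets of polynomials of bounded degree in a bounded number of variables over any field.

In Section \ref{sec:neg}, we answer the question for the VC dimension in the negative. Under exponential $\alpha$-mixing there is no rate of uniform convergence and no uniform central limit theorem (Theorem \ref{thm:slow}), the theorem of Nobel and Dembo fails (Theorem \ref{thm:nd}), and VC classes need not be learnable by any method (Theorem \ref{thm:learn}).

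Our starting point is an idea from Kroll's work on the empirical distance covariance. In the proof of Theorem 2 in \cite{kroll}, a positive semidefinite kernel is written as an inner product and then controlled by the dimension-free covariance inequality of Dehling and Philipp \cite{dp}, which requires only $\alpha$-mixing. We apply this to the kernel $(R,R')\mapsto w(R\cap R')$, where $w$ is a weight and $R,R'$ are lists of functions which deviate on two separated parts of the sample. The lists are built with Littlestone's standard optimal algorithm \cite{little}. The device of forcing this algorithm into a mistake whenever two of its runs disagree is due to Bun, Livni and Moran \cite{blm}, who used it for private learning.

We now fix our notation. Throughout, $\F$ is a countable class of measurable functions $\X\to\{0,1\}$, and $(X_t)$ is a finite or infinite sequence of $\X$-valued random variables with common distribution $P$. For a finite set of times $U$ and an interval of times $I$, we write
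$$
S_U(f):=\sum_{t\in U}\bigl(f(X_t)-Pf\bigr),\qquad M(I):=\max_{W\subseteq I}\,\sup_{f\in\F}|S_W(f)|,
$$
where $W$ ranges over intervals. We set $M_n:=M(\{1,\dots,n\})$, so that $n\|P_n-P\|_\F\le M_n$.

A finite set of points is shattered by $\F$ if all its subsets are traces of members of $\F$, and the VC dimension is the largest size of such a set. A complete binary tree whose inner nodes are labelled by points is shattered if, for each branch, some $f\in\F$ takes the value $0$ wherever the branch turns left and $1$ wherever it turns right. The Littlestone dimension $\Ld\F$ is the largest depth of such a tree, with $\Ld\emptyset:=-1$. It is at least as large as the VC dimension.

Finally, for $\sigma$-algebras $\mathcal A$ and $\mathcal B$, let $\alpha(\mathcal A,\mathcal B)$ be the supremum of $|\Pb(A\cap B)-\Pb(A)\Pb(B)|$ over $A\in\mathcal A$ and $B\in\mathcal B$. It is bounded by the maximal correlation $\rho(\mathcal A,\mathcal B)$. The mixing coefficients of $(X_t)$ are
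$$
\alpha(k):=\sup_l\alpha\bigl(\sigma(X_t:t\le l),\sigma(X_t:t\ge l+k)\bigr).
$$
The standard facts about these coefficients which we use can be found in \cite{bradley}.

\section{Results for classes of finite Littlestone dimension}
\label{sec:pos}
Our first lemma says that two nearly independent random sets have a small intersection if no element is likely to be chosen. The size of the ground set plays no part.

\begin{lemma}
\label{lem:overlap}
Let $w$ be a finite measure on a finite set $\Hc$. Let $R$ and $R'$ be random subsets of $\Hc$, measurable with respect to $\mathcal A$ and $\mathcal B$, respectively. If $w(R),w(R')\le z$ and $\Pb(h\in R')\le\gamma$ for all $h\in\Hc$, then
$$
\E\,w(R\cap R')\le\bigl(\gamma+15\alpha(\mathcal A,\mathcal B)\bigr)z.
$$
\end{lemma}
\begin{proof}
By Lemma 2.2 in \cite{dp}, bounded Hilbert space valued random variables $\xi$ and $\xi'$ which are measurable with respect to $\mathcal A$ and $\mathcal B$ satisfy
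$$
|\E\langle\xi,\xi'\rangle-\langle\E\xi,\E\xi'\rangle|\le15\,\alpha(\mathcal A,\mathcal B)\|\xi\|_\infty\|\xi'\|_\infty .
$$
Take $\xi=\mathbf 1_R$ and $\xi'=\mathbf 1_{R'}$ in $L^2(w)$. Both have norm at most $\sqrt z$, their inner product is $w(R\cap R')$, and $\langle\E\xi,\E\xi'\rangle\le\gamma\,\E w(R)\le\gamma z$.
\end{proof}

Chaining will require differences of members of $\F$. We therefore consider pairs $g=(g_1,g_2)$, regarded as functions $\X\to\{0,1\}^2$, and put $S_U(g):=S_U(g_1-g_2)$. Given the sample size $n$, we call two pairs $g$ and $h$ \emph{close} if $P(g_i\ne h_i)\le1/n$ for $i=1,2$. For close pairs and $U\subseteq\{1,\dots,n\}$,
\begin{equation}
\label{eq:close}
g(X_t)=h(X_t)\text{ for all }t\in U\quad\Longrightarrow\quad|S_U(g)-S_U(h)|\le2 .
\end{equation}

We next construct the set $\Hc$ to which Lemma \ref{lem:overlap} will be applied. For this construction, suppose that $\F$ and $\X$ are finite, fix an ordering of $\X$, and let $\Ld\F\le d$ with $d\ge1$.

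Let $\F'\subseteq\F$ be non-empty and $x\in\X$. At most one $b\in\{0,1\}$ satisfies $\Ld\{f\in\F':f(x)=b\}=\Ld\F'$, since otherwise two shattered trees could be joined at the root $x$. Let $h_{\F'}(x)$ be this value, or $0$ if there is none. Now let $\sigma=((x_1,y_1),\dots,(x_k,y_k))$ be a sequence which is consistent with some $g\in\F^2$, meaning that $g(x_j)=y_j$ for all $j$. The pairs consistent with $\sigma$ form a product $\F_1\times\F_2$, and we set $h_\sigma:=(h_{\F_1},h_{\F_2})$. Note that $h_\sigma$ is itself consistent with $\sigma$.

We call $\sigma$ a \emph{mistake sequence} if $y_j\ne h_{\sigma_{j-1}}(x_j)$ for all $j$, where $\sigma_{j-1}$ consists of the first $j-1$ entries. Each entry lowers $\Ld\F_1+\Ld\F_2$, so the length $|\sigma|$ is at most $2d$. Let $\Hc$ be the set of all $h_\sigma$ for which $\sigma$ is a mistake sequence, possibly empty. For each $h\in\Hc$, fix a \emph{longest} mistake sequence $\sigma(h)$ with $h_{\sigma(h)}=h$, and define
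\begin{equation}
\label{eq:weight}
w(h):=n^{-11|\sigma(h)|}\ge n^{-22d}.
\end{equation}

The sets $\{f\ne h_i\}$, $f\in\F$, form a class of VC dimension at most $d$. By the $\varepsilon$-net theorem \cite{hw}, there are $O(dn\log 2n)$ points which meet all of these sets that have measure greater than $1/n$. Let $N(h)$ consist of such points for $i=1,2$, together with the points of $\sigma(h)$. There is an absolute constant $c_0\ge6$ such that $|N(h)|\le n^3$ whenever $n\ge c_0d$. We say that $g\in\F^2$ is \emph{attached} to $h$ if $g=h$ on $N(h)$. In this case $g$ is close to $h$ and consistent with $\sigma(h)$.

Let $U\subseteq\{1,\dots,n\}$, and let $\sigma$ be a mistake sequence consistent with $g\in\F^2$. To \emph{complete $\sigma$ on $U$} means the following. Find the first point $x$ of $N(h_\sigma)\cup\{X_t:t\in U\}$ with $g(x)\ne h_\sigma(x)$, append $(x,g(x))$ to $\sigma$, and repeat. When there is no such point, output $h_\sigma$. This procedure learns about $g$ only through successive \emph{queries} of values $g(x)$.

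\begin{lemma}
\label{lem:complete}
Let $n\ge c_0d$. Completing $\sigma$ on $U$ takes at most $n^4$ queries. If $h$ is the output, then $g$ is attached to $h$ and $g(X_t)=h(X_t)$ for all $t\in U$. For fixed $\sigma$, $U$ and data, the set of outputs obtained as $g$ varies has weight at most $2n^{-11|\sigma|}$.
\end{lemma}
\begin{proof}
The procedure only produces mistake sequences, so it has at most $2d+1$ rounds of at most $n^3+n$ queries each. The second claim is the stopping rule. In each round there are at most $3(n^3+n)\le n^4$ possibilities for the appended entry. Hence at most $n^{4j}$ outputs are reached by appending exactly $j$ entries, and each of them has $|\sigma(h)|\ge|\sigma|+j$. The total weight is at most $n^{-11|\sigma|}\sum_{j\ge0}n^{-7j}$.
\end{proof}

The following maximal inequality is the main step. In it, $\F$ and $\X$ are again general. Given $r=2^\ell$ consecutive blocks of times, we arrange them as the leaves of a binary tree. A \emph{node} of height $s$ is the union of the $2^s$ blocks below a vertex of this tree. We write $b(s,m):=\sum_{i=0}^m\binom si$.

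\begin{lemma}
\label{lem:max}
Let $\Ld\F\le d$ with $d\ge1$, let $\G\subseteq\F^2$ and $n\ge c_0d$. Let $I_1<\dots<I_r$ be non-empty blocks in $\{1,\dots,n\}$ at distance at least $q$ from each other, where $r=2^\ell\ge2$. Let $\lambda>0$, and suppose that
$$
\Pb(|S_T(h)|>\lambda)\le\gamma
$$
for every node $T$ and every measurable pair $h$ which is close to a member of $\G$. Let $D$ be an integer with $r^D>2\min\{|\G|,n^{22d}\}$. Then, with probability at least $1-30Dr^4(\gamma+\alpha(q))$, all nodes $T$ satisfy
$$
\sup_{g\in\G}|S_T(g)|\le b(\ell,D)\,\mu,\qquad\text{where }\mu:=(\lambda+6)\vee\max_{i\le r}\sup_{g\in\G}|S_{I_i}(g)| .
$$
\end{lemma}
\begin{proof}
By exhausting $\G$ with finite subsets, we may assume that $\F$ is finite. After identifying points which $\F$ does not separate, $\X$ is finite as well. We first treat the case $r^D>2n^{22d}$.

\emph{Step 1: Construction of the lists.} For each node $T$ of height $s$ and each $m\ge0$, we define a map $\varphi_{T,m}:\G\to\Hc\cup\{*\}$. It will be computed by an algorithm which uses only the observations $(X_t)_{t\in T}$ and makes at most $8^sn^4$ queries to $g$.

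For $m=0$, complete the empty sequence on $T$. Return the output $h$ if $|S_T(h)|>\lambda+4$, and return $*$ otherwise. If $m\ge1$ and $T$ is a block, return $*$.

Now let $m\ge1$, let $T$ have the children $T'$ and $T''$, and put $k:=8^{s-1}n^4$. For $h\in\Hc$, run the algorithm for $\varphi_{T'',m-1}$ and answer its queries with the values of $h$, stopping if the answers become inconsistent with all members of $\G$. Let $Q'(h)$ be the set of queried points. If the run returns some $\tilde h\in\Hc\setminus\{h\}$, add to $Q'(h)$ the first point at which $\tilde h$ and $h$ differ. Define $Q''(h)$ in the same way from $\varphi_{T',m-1}$. Both sets have at most $k+1$ elements. Write $h':=\varphi_{T',m-1}(g)$ and $h'':=\varphi_{T'',m-1}(g)$, and define $\varphi_{T,m}(g)$ by the first of the following rules which applies.
\begin{enumerate}[(a)]
\item If $\varphi_{T',m}(g)$ or $\varphi_{T'',m}(g)$ is different from $*$, return the first such value.
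\item If $h'=*$ or $h''=*$, return $*$.
\item If $h'=h''$, return this pair.
\item Find the first $x\in Q'(h')$ with $g(x)\ne h'(x)$, append $(x,g(x))$ to $\sigma(h')$, complete the result on $T$ and return the output. If there is no such $x$, do the same with $Q''(h'')$ and $h''$.
\end{enumerate}
One of the two searches in (d) succeeds. Suppose otherwise. Then $g=h'$ on $Q'(h')$, so the run defining $Q'(h')$ coincides with the run for $g$ and returns $h''$. Hence the first point $x$ with $h'(x)\ne h''(x)$ lies in $Q'(h')$. By symmetry it also lies in $Q''(h'')$, which gives the contradiction $h'(x)=g(x)=h''(x)$. The number of queries is at most $4k+2(k+1)+n^4\le8k$, as required.

Along with the construction, we obtain the following property by induction. If $\varphi_{T,m}(g)=h\ne*$, then $g$ is attached to $h$, and there is a node $W\subseteq T$ such that
\begin{equation}
\label{eq:witness}
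|S_W(g)|>\lambda+2\quad\text{and}\quad g(X_t)=h(X_t)\text{ for all }t\in W.
\end{equation}
For $m=0$, this follows from Lemma \ref{lem:complete} and \eqref{eq:close} with $W=T$. In (a) and (c) it is inherited from a child. In (d), $g$ is attached to $h'$ and $h''$, so the sequence being completed is indeed a mistake sequence consistent with $g$. By Lemma \ref{lem:complete}, we can then keep the node $W$ which belongs to $h'$.

Let $R_{T,m}:=\varphi_{T,m}(\G)\setminus\{*\}$. By \eqref{eq:close} and \eqref{eq:witness}, each $h\in R_{T,m}$ is close to a member of $\G$ and satisfies $|S_W(h)|>\lambda$ for some node $W$. There are fewer than $2r$ nodes, and so
\begin{equation}
\label{eq:rare}
\Pb(h\in R_{T,m})\le2r\gamma\qquad\text{for every }h\in\Hc .
\end{equation}

\emph{Step 2: Unlisted pairs have small sums.} We claim that
\begin{equation}
\label{eq:star}
\varphi_{T,m}(g)=*\quad\Longrightarrow\quad|S_T(g)|\le b(s,m)\,\mu .
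\end{equation}
This holds for $m=0$ by \eqref{eq:close}, and for blocks by the definition of $\mu$. In all other cases rule (b) was used. Thus both children return $*$ at level $m$, and one of them returns $*$ at level $m-1$. The claim follows by induction, because $b(s-1,m)+b(s-1,m-1)=b(s,m)$.

\emph{Step 3: The lists at level $D$ are empty.} Put $Z_{T,m}:=w(R_{T,m})$. Lemma \ref{lem:complete} gives $Z_{T,0}\le2$, and $Z_{T,m}=0$ for blocks if $m\ge1$. In rule (d), a given $h'$ leads to at most $3(k+1)\le r^3n^4\le n^7$ sequences to be completed, each of length $|\sigma(h')|+1$. By Lemma \ref{lem:complete}, the resulting outputs have total weight at most $2n^{-4}w(h')$. The same holds for $h''$. Therefore
\begin{equation}
\label{eq:rec}
Z_{T,m+1}\le Z_{T',m+1}+Z_{T'',m+1}+w(R_{T',m}\cap R_{T'',m})+2n^{-4}(Z_{T',m}+Z_{T'',m}).
\end{equation}

Let $z_m:=2r^{-m}$. Let $\tilde R_{T,m}$ equal $R_{T,m}$ if $Z_{T,m}\le z_m$, and let it be empty otherwise. This set depends only on $(X_t)_{t\in T}$. Lemma \ref{lem:overlap}, \eqref{eq:rare} and Markov's inequality give
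$$
\Pb\Bigl(w(\tilde R_{T',m}\cap\tilde R_{T'',m})>\frac{z_m}{2r^2}\Bigr)\le2r^2\bigl(2r\gamma+15\alpha(q)\bigr).
$$
With probability at least $1-30Dr^4(\gamma+\alpha(q))$, this happens for none of the $r-1$ inner nodes and no $m<D$. On that event, suppose that $m<D$ and $Z_{T,m}\le z_m$ for all $T$. Iterating \eqref{eq:rec} down the tree yields
$$
Z_{T,m+1}\le r\Bigl(\frac{z_m}{2r^2}+4n^{-4}z_m\Bigr)\le z_{m+1}
$$
for all $T$. By induction, $Z_{T,D}\le2r^{-D}<n^{-22d}$. In view of \eqref{eq:weight}, every $R_{T,D}$ is empty, and \eqref{eq:star} proves the assertion.

If instead $r^D>2|\G|$, take $\Hc:=\G$ with the uniform probability measure $w$, and replace the output of the completion at level $0$ by $g$ itself. Then $\varphi_{T,m}(g)\in\{g,*\}$, so rule (d) is never used and no queries need to be counted. The relations $Z_{T,0}\le2$, \eqref{eq:rare}, \eqref{eq:star} and \eqref{eq:rec} remain true, and we conclude from $2r^{-D}<1/|\G|$.
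\end{proof}

From now on, we work under the assumption
\begin{equation}
\label{eq:mix}
\alpha(k)\le Ak^{-a}\quad\text{for all }k\ge1,\qquad\text{where }A\ge1\text{ and }1<a\le2,
\end{equation}
and write $p:=1+a$. Faster rates are covered by taking $a=2$. The next lemma is a version of Hoffmann-J{\o}rgensen's inequality (cf.\ \cite{vw}). A similar use of gaps occurs in the Ottaviani inequality of \cite{buecher}.

\begin{lemma}
\label{lem:hj}
Assume \eqref{eq:mix}. If $x_0\ge432\sqrt{An}$ and $\Pb(M_n>x_0)\le1/432$, then $\Pb(M_n>x)\le(x_0/x)^p$ for all $x>0$.
\end{lemma}
\begin{proof}
Write $u(x):=\Pb(M_n>x)$. For $x\ge1$, cut $\{1,\dots,n\}$ into consecutive intervals $W_1,W_2,\dots$ of length $q:=\lceil x\rceil\le2x$, the last of which may be shorter. Let $\tau$ be the first $k$ with $M(W_1\cup\dots\cup W_k)>x$. If $M_n>6x$, then $\tau$ exists and $M(W_{\tau+2}\cup W_{\tau+3}\cup\dots)>x$, since $M$ is subadditive and $M(W_k)\le q$. Summing over the at most $n/q$ possible values of $\tau$, we get
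$$
u(6x)\le u(x)^2+\frac nq\,\alpha(q)\le u(x)^2+Anx^{-p}.
$$
With $c:=1/432$ we have $Anx_0^{-p}\le c^2$ and $2c\le6^{-p}$. Induction gives $u(6^kx_0)\le c\,6^{-pk}$ for all $k\ge0$, and the claim follows because $u$ is non-increasing.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $(X_t)$ be identically distributed and satisfy \eqref{eq:mix}, and let $\Ld\F\le d$ with $d\ge1$. There is a constant $K$, depending only on $a$ and $A$, such that for all $n$ and $x>0$,
\begin{equation}
\label{eq:tail}
\Pb\bigl(M_n>xK^d\sqrt n\bigr)\le x^{-(1+a)}.
\end{equation}
In particular, $\E\|P_n-P\|_\F\le2K^d/\sqrt n$.

If $(X_t)_{t\in\mathbb N}$ is moreover strictly stationary, then $\sqrt n(P_n-P)$ converges in distribution in $\ell^\infty(\F)$ to a tight centred Gaussian process with covariance
$$
\Gamma(f,f')=\lim_{n\to\infty}\frac1n\sum_{s,t=1}^n\Cov(f(X_s),f'(X_t)).
$$
\end{theorem}
\begin{proof}
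Adding one function raises the Littlestone dimension by at most one, so we may assume that $0\in\F$. The letter $C$ denotes constants which depend only on $a$ and $A$ and may change from line to line. Set
$$
\eta:=\frac13\Bigl(\frac12-\frac1p\Bigr),\qquad\kappa:=\frac{8a}{a-1},\qquad\delta:=\frac1{2\kappa}\le\frac1{32}.
$$
Let $r_0\ge2$ be a power of two, to be chosen below, and put $r_j:=r_0^{2^j}$ and $\varepsilon_j:=r_j^{-\kappa}$. A class of VC dimension at most $d$ has an $\varepsilon$-dense subset in $L^1(P)$ of size at most $e(d+1)(2e/\varepsilon)^d$ \cite{haussler}. Hence there are maps $f\mapsto f^{(j)}$ from $\F$ to $\F$ with $P|f-f^{(j)}|\le\varepsilon_j$ which take at most $r_j^{Cd}$ values.

Let $n\ge r_0^{1/\delta}\vee c_0d$, and let $J$ be the largest index with $r_J\le n^\delta$. Consider the classes of pairs
\begin{gather*}
\G_*:=\{(f^{(0)},0):f\in\F\},\qquad\G_J:=\{(f,f^{(J)}):f\in\F\},\\
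\G_j:=\{(f^{(j+1)},f^{(j)}):f\in\F\}\quad\text{for }0\le j<J.
\end{gather*}
With $M_n(\G)$ defined like $M_n$, we have $M_n\le M_n(\G_*)+\sum_{j=0}^JM_n(\G_j)$. We estimate these terms under the hypothesis that, for some $B\ge1$,
\begin{equation}
\label{eq:ind}
\Pb\bigl(M(I)>xB\sqrt{|I|}\bigr)\le x^{-p}\quad\text{for all }x>0\text{ and all intervals }I\subsetneq\{1,\dots,n\}.
\end{equation}

Fix $j$ and write $r=r_j=2^\ell$. Split $\{1,\dots,n\}$ into $r$ consecutive intervals $L_i$ of length $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$, and let $I_i$ be $L_i$ without its last $q:=\lceil n^{1/4}\rceil$ elements. Then $\alpha(q)\le Ar^{-6}$, and at most $rq\le2\sqrt n/r$ times have been removed.

If $h$ is close to a member of $\G_j$, then $P(h_1\ne h_2)\le2\varepsilon_j+2/n\le4\varepsilon_j$. The covariances of $(h_1-h_2)(X_t)$ at lag $k$ are then bounded by $4\varepsilon_j$ and also by $4\alpha(k)$. Every node $T$ therefore satisfies
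$$
\E S_T(h)^2\le4n\varepsilon_j+8n\sum_{k\ge1}\min\{\varepsilon_j,Ak^{-a}\}\le Cn\varepsilon_j^{1-1/a}=Cnr^{-8}.
$$
By Chebyshev's inequality, Lemma \ref{lem:max} applies with $\lambda=\sqrt n/r$ and $\gamma=Cr^{-6}$. We can take $D\le Cd$, because $|\G_j|\le r^{Cd}$ for $j<J$, while $n^{22d}\le r^{44d/\delta}$ for $j=J$. The exceptional probability is thus at most $Cdr^{-2}$.

Every interval in $\{1,\dots,n\}$ is a disjoint union of at most $2\ell$ nodes, at most two subintervals of the $L_i$, and some of the removed times. With $\theta:=2^{\eta/2}-1\in(0,1)$, we have $b(\ell,D)\le\theta^{-D}(1+\theta)^\ell\le C^dr^{\eta/2}$. Since $\lambda\ge1$, it follows that outside the exceptional event
$$
M_n(\G_j)\le C^dr^\eta\Bigl(\lambda+\max_{i\le r}M(L_i)\Bigr).
$$
By \eqref{eq:ind} with $x=r^{(1+\eta)/p}$, the maximum is at most $2B\sqrt n\,r^{-2\eta}$ with probability at least $1-r^{-\eta}$. Hence
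\begin{equation}
\label{eq:level}
\Pb\bigl(M_n(\G_j)>C^dBr_j^{-\eta}\sqrt n\bigr)\le Cd\,r_j^{-\eta},\qquad0\le j\le J.
\end{equation}
The same argument applies to $\G_*$ with $r=r_0$, if we use $\E S_T(h)^2\le Cn$ and $\lambda=r_0^3\sqrt n$. Summing over all levels gives
\begin{equation}
\label{eq:sum}
\Pb\bigl(M_n>C^d(r_0^4+Br_0^{-\eta})\sqrt n\bigr)\le Cd\,r_0^{-\eta}.
\end{equation}

We now fix the constant $C$ in \eqref{eq:sum}. Let $r_0\ge2$ be the smallest power of two with $C^dr_0^{-\eta}\le1/2$ and $Cd\,r_0^{-\eta}\le1/432$. It is at most exponential in $d$, so there is a $K=K(a,A)$ such that
$$
B:=K^d\ge\max\bigl\{2C^dr_0^4,\ 432\sqrt A,\ r_0^{1/\delta},\ c_0d\bigr\}.
$$
We prove \eqref{eq:tail} by induction on $n$, simultaneously for all identically distributed sequences satisfying \eqref{eq:mix}. For $n\le B^2$ it follows from $M_n\le n$. For larger $n$, the induction hypothesis gives \eqref{eq:ind}. Then \eqref{eq:sum} shows that $\Pb(M_n>B\sqrt n)\le1/432$, and Lemma \ref{lem:hj} yields \eqref{eq:tail}.

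Finally, let the sequence be stationary. Since \eqref{eq:ind} is now established, we may sum \eqref{eq:level} over $j\ge i$. For each fixed $i$ and all large $n$, this gives
$$
\Pb\Bigl(\sup_{f\in\F}\sqrt n\,\bigl|(P_n-P)(f-f^{(i)})\bigr|>C^dBr_i^{-\eta}\Bigr)\le Cd\,r_i^{-\eta}.
$$
The map $f\mapsto f^{(i)}$ induces a finite partition of $\F$, and $r_i^{-\eta}\to0$. The finite-dimensional distributions converge by the Cram\'er--Wold theorem and Ibragimov's central limit theorem for bounded stationary sequences with $\sum_k\alpha(k)<\infty$ \cite{ibr}. Theorems 1.5.4 and 1.5.6 in \cite{vw} now give the convergence in $\ell^\infty(\F)$.
\end{proof}

By thinning the sample, we can dispense with \eqref{eq:mix}.

\begin{corollary}
\label{cor:any}
There is an absolute constant $K_0$ such that, for any identically distributed sequence, any class with $\Ld\F\le d$, $d\ge1$, and any integer $1\le q\le n$,
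$$
\E\|P_n-P\|_\F\le K_0^d\Bigl(\sqrt{q/n}+\alpha(q)^{1/4}\Bigr).
$$
\end{corollary}
\begin{proof}
Let $m:=\lfloor\min\{n/q,\alpha(q)^{-1/2}\}\rfloor\ge1$. Split $\{1,\dots,n\}$ into residue classes modulo $q$, and cut each class into runs of between $m$ and $2m$ elements. The mixing coefficients of a run are at most $\alpha(q)\le m^{-2}$, so the run satisfies \eqref{eq:mix} with $a=2$ and $A=4$. By Theorem \ref{thm:main}, its empirical measure has expected error at most $2K^d/\sqrt m$. It remains to note that $P_n$ is a convex combination of these measures.
\end{proof}

\begin{remark}
The sets $\{(x,y):f(x)\ne y\}$, $f\in\F$, have the same Littlestone dimension as $\F$. Theorem \ref{thm:main} and Corollary \ref{cor:any} therefore bound the excess risk of empirical risk minimisation for $\alpha$-mixing labelled data.
\end{remark}

For iid samples, the factor $K^d$ can be replaced by $c\sqrt d$. To show that this is impossible here, we need an estimate for random subspaces. Estimates of this kind are known from the theory of high-dimensional expanders (cf.\ \cite{dd}), and we include a short proof.

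\begin{lemma}
\label{lem:flag}
Let $E_1\subset\dots\subset E_{d+1}$ be a uniformly distributed complete flag of subspaces of $\mathbb F_q^{d+2}$. For disjoint index sets $I$ and $J$,
$$
\rho\bigl((E_i)_{i\in I},(E_j)_{j\in J}\bigr)\le2|I||J|/\sqrt q .
$$
\end{lemma}
\begin{proof}
For functions $\xi$ of $(U,U')$ and $\zeta$ of $V$, the identity $\Cov(\xi,\zeta)=\E\Cov(\xi,\zeta\mid U')+\Cov(\E[\xi\mid U'],\zeta)$ shows that
$$
\rho((U,U'),V)\le\max_u\rho(U,V\mid U'=u)+\rho(U',V).
$$
By iterating this in both arguments, it suffices to bound $\rho(E_i,E_j)$, $i<j$, by $2/\sqrt q$ conditionally on any other members of the flag. Under such a conditioning, $E_i$ and $E_j$ are either independent or belong to a uniform flag in a quotient space $\mathbb F_q^m$. A uniform flag is a Markov chain, so we need only consider its members of dimensions $k$ and $k+1$.

Write $[k]:=(q^k-1)/(q-1)$. For a function $\xi$ on the $k$-dimensional subspaces, let $\xi^+(W)$ be its sum over those contained in the $(k+1)$-dimensional space $W$, and $\xi^-(W)$ its sum over those containing the $(k-1)$-dimensional space $W$. Two distinct $k$-dimensional spaces span dimension $k+1$ if and only if they meet in dimension $k-1$. With respect to counting measure, we thus have
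$$
\|\xi^+\|^2-\|\xi^-\|^2=([m-k]-[k])\|\xi\|^2 .
$$
Let $s_k$ be the maximum of $\|\xi^+\|^2/\|\xi\|^2$ over non-zero functions with sum zero, and $s_0:=0$. The two operations are adjoint and preserve zero sums, so $s_k\le s_{k-1}+[m-k]$. Hence $s_k\le4q^{m-2}$. The squared maximal correlation equals $s_k/([k+1][m-k])$, which is at most $4/q$.
\end{proof}

\begin{theorem}
\label{thm:exp}
For every $d\ge1$ and $\varepsilon>0$ there are a finite class with $\Ld\F\le d+1$ and identically distributed $X_1,\dots,X_n$, $n=2^d$, such that $\alpha(1)\le\varepsilon$ and $\|P_n-P\|_\F\ge1-\varepsilon$ surely. Consequently, the factor $K^d$ in Theorem \ref{thm:main} cannot be replaced by $o(2^{d/2})$.
\end{theorem}
\begin{proof}
Let $\X$ be the set of one-dimensional subspaces of $\mathbb F_q^{d+2}$, and let $\F$ be the class of hyperplanes, viewed as subsets of $\X$. Along the branch of a shattered tree which always takes the value $1$, each point lies outside the span of the earlier ones, and all points lie in one hyperplane. Hence $\Ld\F\le d+1$.

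Label the root of a binary tree of depth $d$ by a uniform hyperplane $H$. Recursively, label the two children of each vertex by independent uniform subspaces of codimension one in its label. Let $X_1,\dots,X_n$ be the labels of the leaves from left to right. Each is uniform on $\X$, and $P_n(H)=1$ while $P(H)\le1/q$.

Fix $t<n$. The labels on the branch leading to $X_t$ form a uniform flag $X_t=E_1\subset\dots\subset E_{d+1}$. For $k\ge2$, the other child of $E_k$ is the root of a subtree which lies entirely to the left or entirely to the right of $t$. Let $J$ be the set of $k$ for which it lies to the right, and let $I$ be the complement of $J$ in $\{1,\dots,d+1\}$. Given the flag, these subtrees are independent, and the law of the $k$-th one depends only on $E_k$. So $(X_s)_{s\le t}$ and $(X_s)_{s>t}$ are conditionally independent, with conditional laws determined by $(E_i)_{i\in I}$ and $(E_j)_{j\in J}$, respectively. Lemma \ref{lem:flag} gives $\alpha(1)\le2(d+1)^2/\sqrt q$, and we let $q$ be large. For $\varepsilon\le n^{-2}$, the sequence satisfies \eqref{eq:mix} with $A=1$ and $a=2$.
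\end{proof}

\section{Counterexamples for classes of finite VC dimension}
\label{sec:neg}
All examples in this section come from random walks on expanders without short cycles. By the construction of Lubotzky, Phillips and Sarnak \cite{lps}, there are arbitrarily large $\Delta$ with the following property. There exist finite $\Delta$-regular graphs of arbitrarily large girth whose transition operator has norm at most $2/\sqrt\Delta$ on centred functions.

For each $m\ge2$, fix such a graph $G_m$ with $\Delta\ge4m^2$. We choose its girth to be at least $2m$, and so large that every ball of radius $2m$ has uniform measure at most $2^{-m}$. A \emph{short path} in $G_m$ is the vertex set of a path with at most $m$ vertices. Let $(\xi^m_t)_{t\in\mathbb N}$, $m\ge2$, be independent stationary simple random walks on these graphs.

\begin{lemma}
\label{lem:path}
\begin{enumerate}[(i)]
\item If $u,u',u''$ lie on a short path in this order, then every short path containing $u$ and $u''$ contains $u'$.
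\item For $n\le m$, the set $\{\xi^m_1,\dots,\xi^m_n\}$ is a short path with probability at least $1-1/(4m)$.
\item The process $((\xi^m_t)_{m\ge m_0})_{t\in\mathbb N}$ has $\alpha(k)\le m_0^{-k}$. This remains true if an independent iid sequence is added as a further coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
Two different paths from $u$ to $u''$ with at most $m$ vertices each would produce a cycle of length less than $2m$. This proves (i). For the same reason, the walk traces a path unless it backtracks, which has probability at most $m/\Delta$. This proves (ii). By the Markov property, the maximal correlation between the past and the future of $\xi^m$ at lag $k$ is at most $m^{-k}$. By the Cs\'aki--Fischer theorem (cf.\ \cite{bradley}), the maximal correlation for a countable family of independent processes is the supremum of the individual ones. This proves (iii).
\end{proof}

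The next result shows that the theorem of Adams and Nobel \cite{an} admits no rate, even under exponential mixing.

\begin{theorem}
\label{thm:slow}
There is a countable class $\F$ of VC dimension at most $2$ on a countable set with the following property. For every $\varepsilon\in(0,1)$ and every sequence $c_n\to0$, there is a strictly stationary process with $\alpha(k)\le\varepsilon^k$ and
$$
\limsup_{n\to\infty}\Pb\bigl(\|P_n-P\|_\F>c_n\bigr)=1 .
$$
In particular, $\sqrt n(P_n-P)$ need not converge in distribution in $\ell^\infty(\F)$.
\end{theorem}
\begin{proof}
Let $\X$ be the disjoint union of the graphs $G_m$, and let $\F$ consist of all their short paths. Three shattered points would lie on one short path, which is excluded by Lemma \ref{lem:path} (i).

Choose $1/\varepsilon\le m_1<m_2<\dots$ with $m_i\ge4^i$ and $c_{m_i}<2^{-i-2}$. Let $(\iota_t)$ be iid, independent of the walks, with $\Pb(\iota_t=i)=2^{-i}$, and put $X_t:=\xi_t^{m_i}$ if $\iota_t=i$. This process is stationary, and Lemma \ref{lem:path} (iii) gives the mixing rate.

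Let $n=m_i$. With probability tending to one as $i\to\infty$, the set $S=\{\xi_1^n,\dots,\xi_n^n\}$ belongs to $\F$, and $\iota_t=i$ for at least $2^{-i-1}n$ of the times $t\le n$. Then $P_n(S)\ge2^{-i-1}$, while $P(S)\le2^{-i}2^{-n}\le2^{-i-2}$.
\end{proof}

The theorem of Nobel and Dembo \cite{nd} concerns general classes which satisfy the uniform law of large numbers for iid samples. It does not extend either.

\begin{theorem}
\label{thm:nd}
There are a distribution $P$ and a countable class of sets $\F$ such that $\|P_n-P\|_\F\to0$ almost surely for iid samples, while $\|P_n-P\|_\F=1$ almost surely for all $n$ for a strictly stationary process with marginal $P$ and $\alpha(k)\le2^{-k}$.
\end{theorem}
\begin{proof}
Let $P$ be the product of the uniform distributions on the $G_m$, and let $X_t:=(\xi^m_t)_{m\ge2}$. Let $\F_m$ consist of the sets $\{x:x_m\in S\}$, where $S$ is a short path in $G_m$, and let $\F$ be the union of the $\F_m$. Members of $\F_m$ have measure at most $2^{-m}$. By Lemma \ref{lem:path} (ii) and independence, almost surely there are infinitely many $m$ for which a member of $\F_m$ contains all of $X_1,\dots,X_n$. Thus $\|P_n-P\|_\F=1$.

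Now consider an iid sample. With probability at least $1-n^{-2}$, there is no $m>4\log_2n$ for which two sample points have their $m$-th coordinates within distance $m$. In this case $\|P_n-P\|_{\F_m}\le1/n$ for all these $m$. The remaining $O(\log n)$ classes have VC dimension at most $2$. The exponential inequality of \cite{vc}, a union bound and the Borel--Cantelli lemma complete the proof.
\end{proof}

A failure of uniform convergence does not by itself rule out learning by some other method. A \emph{learning rule} is an arbitrary, possibly randomised, map which assigns a classifier $\hat f:\X\to\{0,1\}$ to the labelled sample $(X_t,f(X_t))_{t\le n}$. We do not require $\hat f\in\F$. The construction below combines the walks with replicated secret sharing \cite{isn}.

\begin{theorem}
\label{thm:learn}
There is a countable class $\F$ of VC dimension at most $4$ on a countable set with the following property. For every $n$, every $\varepsilon\in(0,1)$ and every learning rule, there are an $f\in\F$ and a stationary reversible Markov chain with finitely many states, marginal $P$ and $\alpha(k)\le\varepsilon^k$, such that
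$$
\E\,P(\hat f\ne f)\ge\frac12-\varepsilon .
$$
\end{theorem}
\begin{proof}
Fix $m$. Let $\mathcal E$ be the set of pairs $e=(S,v)$, where $S$ is a short path in $G_m$ and $v$ is a vertex at distance at least $m$ from $S$. Write $[e]:=S\cup\{v\}$. For $\theta\in\{0,1\}^{\mathcal E}$ and a vertex $u$, put
$$
x_\theta(u):=\bigl(u,(\theta_e)_{e:\,u\notin[e]}\bigr),\qquad y_\theta(u):=\sum_{S:\,(S,u)\in\mathcal E}\theta_{(S,u)}\bmod2,
$$
and let $f_\theta$ be the set $\{x_\theta(u):y_\theta(u)=1\}$. We take $\X$ to be the set of all points $x_\theta(u)$ and $\F$ to be the class of all $f_\theta$, forming disjoint unions over $m$. Note that
\begin{equation}
\label{eq:share}
x_\theta(u)=x_{\theta'}(u)\quad\Longleftrightarrow\quad u\in[e]\text{ for all }e\text{ with }\theta_e\ne\theta'_e .
\end{equation}

Suppose that five points are shattered. They all belong to some $f_\theta$, so they have the form $x_\theta(u)$ for five distinct vertices $u$. Some $f_{\theta'}$ with $\theta'\ne\theta$ contains exactly four of them. By \eqref{eq:share}, the corresponding four vertices lie in one set $[e]$. Hence three of them, say $u,u',u''$, lie on a short path in this order.

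Let $f_{\theta''}$ contain $x_\theta(u)$ and $x_\theta(u'')$, and let $e=(S,v)$ be any pair with $\theta''_e\ne\theta_e$. By \eqref{eq:share}, $u,u''\in[e]$. These vertices are distinct and at distance less than $m$, so both lie in $S$. Lemma \ref{lem:path} (i) gives $u'\in S$, and in particular $u'\ne v$. As this holds for all such $e$, we get $x_{\theta''}(u')=x_\theta(u')$ and $y_{\theta''}(u')=y_\theta(u')=1$. Thus $f_{\theta''}$ also contains $x_\theta(u')$, which contradicts shattering. The VC dimension is therefore at most $4$.

Now choose $m\ge n\vee2\vee1/\varepsilon$. For each $\theta$, the map $x_\theta$ is injective, so $X_t:=x_\theta(\xi^m_t)$ is a stationary reversible Markov chain with $\alpha(k)\le\varepsilon^k$. Its marginal is the law of $x_\theta(v)$ for a uniform vertex $v$. We use the target $f_\theta$.

Let $\theta$ be uniformly distributed, and let $\theta$, $v$, the walk and the randomness of the rule be independent. With probability at least $1-1/(4m)-2^{-m}\ge1-2\varepsilon$, the pair $e=(\{\xi^m_1,\dots,\xi^m_n\},v)$ belongs to $\mathcal E$. On this event, flipping $\theta_e$ changes neither the labelled sample nor the test point $x_\theta(v)$, but it flips the label $y_\theta(v)$. So the rule errs at $x_\theta(v)$ with conditional probability $1/2$. The expected error, averaged over $\theta$, is at least $1/2-\varepsilon$, and the same bound holds for some fixed $\theta$.
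\end{proof}

\begin{remark}
The chains in Theorem \ref{thm:learn} have uniform stationary distributions, and their non-trivial eigenvalues are at most $\varepsilon$ in modulus. The dependence on the number of states in sample size bounds such as that of \cite{gamarnik} therefore cannot be removed.
\end{remark}

\section{Further work}
Finite Littlestone dimension is sufficient for a distribution-free uniform law of large numbers under $\alpha$-mixing, and finite VC dimension is necessary. Neither condition characterises this property. The half-lines have infinite Littlestone dimension, but their bracketing numbers are bounded uniformly in $P$. A characterisation would have to distinguish such classes from the paths of Section \ref{sec:neg}, and we do not know of one.

Two quantitative questions also remain. The sequence in Theorem \ref{thm:exp} is not stationary, and we have not determined whether stationarity permits a better dependence on $d$ in Theorem \ref{thm:main}. Furthermore, the examples in Section \ref{sec:neg} mix exponentially fast with an arbitrarily small base, but they leave open whether some superexponential rate restores the theory for all VC classes.

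\end{document}
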